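# Perfect state transfer and fractional revival require engineered couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact transport is studied in quantum spin networks whose coupling constants are drawn from a fixed finite set. The spins, the finite-range many-body interactions and the geometry are arbitrary, so every translation-invariant lattice model is included. The periods of exactly reviving basis states are shown to take finitely many values, whatever the size of the network. Perfect transfer of a qubit that eventually returns, as it does under time-reversal or mirror symmetry, is shown to have bounded range in every state of the medium. Fractional revival within a set of $k$ sites above a product vacuum has range at most logarithmic in the number of spins. For algebraic couplings, one-way transfer between basis states and exact generation of GHZ states also have bounded range. The proofs apply locality estimates to all the Galois conjugates of the Hamiltonian.

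## 1. Introduction

A spin chain can carry a quantum state from one end to the other by its own dynamics. Bose's proposal [1] used an unmodulated chain, which is simple to build but transmits imperfectly. Perfect state transfer (PST) was then obtained at every length by tuning the couplings individually [2, 3, 4]. The same holds for fractional revival (FR), in which an excitation reappears as a superposition over a few sites [5, 6]. Genest, Vinet and Zhedanov [5] characterized the $XX$ chains with FR at the two ends: their spectra lie on bi-lattices, and the basic models come from the para-Krawtchouk polynomials. In all these constructions, a longer chain needs new values of the couplings.

Is this engineering necessary, or is it a shortcoming of the $XX$ interaction? One might hope that higher spins, a larger unit cell, multi-spin terms or a suitable state of the medium would give a uniform system with exact transport at all distances. We show that they do not.

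The known obstructions concern a single excitation. The uniform $XX$ chain has no end-to-end PST beyond three sites [2], and field-free Heisenberg chains have none beyond two [7]. FR on uniform paths is classified in [8]. The closest result to ours is Godsil's theorem that only finitely many connected unweighted graphs of bounded valency have PST [9]; see also [10]. Its proof observes that the relevant eigenvalues are at least 1 apart and lie in a bounded interval. Both facts fail in our setting. The spectrum of an interacting system has a width that grows with its volume, and integer combinations of couplings such as $1$, $\sqrt2$ and $\pi$ can be arbitrarily small.

We keep Godsil's starting point, that exact revival singles out a frequency $\omega$ with an integrality property. We then apply an arbitrary field automorphism $\sigma$ of $\mathbb C$ to the whole process. The result is another local Hamiltonian, usually not Hermitian, which performs the same task in a complex time of order $1/\sigma(\omega)$. Locality prevents this time from being short, so all conjugates of $\omega$ are bounded. Taking a norm then shows that the process cannot be slow, whereas transport over a long distance must be.

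Galois conjugates of local Hamiltonians were used for another purpose in [11], and number fields enter the study of Floquet recurrences in [12]. Our use of the Gelfond–Schneider theorem follows [13], where the technique is credited to J. Lin.

Section 2 defines the networks, and Section 3 recalls two locality estimates. Section 4 introduces conjugate networks and the arithmetic that accommodates transcendental couplings.

Section 5 treats product initial states. Their exact periods belong to a finite set, and the algebraic or real states that they can reach are reached in bounded time (Theorem 1).

Section 6 treats PST with arbitrary encodings and an arbitrary, possibly entangled, medium. Its range is bounded (Theorem 2). For totally real algebraic couplings the bound has the order attained by the Krawtchouk chain (Theorem 3).

Section 7 treats FR at any fixed number of sites, with arbitrary amplitudes (Theorem 4). The cases that remain open are listed in the conclusion.

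## 2. Spin networks with finitely many coupling constants

Fix integers $d,r\ge2$ and a finite set $\mathcal A\subset\mathbb C$. A *network* consists of $n\ge 2$ sites, each carrying $\mathbb C^d$, and a Hamiltonian
$$H=\sum_\alpha h_\alpha \tag{2.1}$$
with the following properties:

- each $h_\alpha$ is Hermitian and acts on a nonempty set $Z_\alpha$ of at most $r$ sites;
- each site belongs to $Z_\alpha$ for at most $r$ values of $\alpha$;
- the matrix elements of $h_\alpha$, as an operator on $Z_\alpha$, belong to $\mathcal A$.

No conservation law is assumed. A fixed finite-range periodic interaction on a lattice of any dimension, with fixed boundary terms, has this form with the same data $(d,r,\mathcal A)$ for all sizes. The letters $C,c$ denote positive constants that depend only on these data unless stated otherwise. They never depend on $n$.

Two sites are adjacent if they lie in a common $Z_\alpha$, and $\operatorname{dist}$ is the resulting graph distance. A *basis state* is a tensor product of the vectors $|0\rangle,\dots,|d-1\rangle$. A product state with factors from another fixed finite list becomes a basis state after on-site changes of basis, which replace $\mathcal A$ by another finite set.

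We write $U(t)=e^{-itH}$, and $\psi\propto\chi$ means equality up to a nonzero scalar. With $\Pi_\lambda$ the spectral projections of $H$, the energy support of a vector is
$$\Lambda(\psi)=\{\lambda:\Pi_\lambda\psi\neq0\}.$$
Thus $U(T)\psi\propto\psi$ exactly when all differences within $\Lambda(\psi)$ lie in $(2\pi/T)\mathbb Z$.

## 3. A review of locality estimates

In this section the terms $h_\alpha$ have the supports described above and norm at most $J$, but they need not be Hermitian. Let $A$ and $B$ act on disjoint sets $X$ and $Y$ at distance $D$. For complex $t$, put
$$A(t)=e^{-itH}Ae^{itH}=\sum_{j\ge0}\frac{(-it)^j}{j!}\operatorname{ad}_H^j(A).$$

The first estimate is the classical bound on nested commutators [14]. A nonzero commutator of $A$ with $l$ successive terms acts on at most $|X|+lr$ sites, and these meet at most $r^2(|X|+l)$ terms. Therefore
$$\frac{\|\operatorname{ad}_H^j(A)\|}{j!}\le(2r^2J)^j\binom{|X|+j-1}{j}\|A\|\le 2^{|X|}(4r^2J)^j\|A\|. \tag{3.1}$$
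For $j<D$, the operator $\operatorname{ad}^j_H(A)$ acts trivially on $Y$. Summing over $j\ge D$ gives
$$\|[A(t),B]\|\le2^{|X|+2}q^D\|A\|\|B\|\qquad\text{if } q:=4r^2J|t|\le\tfrac12 . \tag{3.2}$$

The second estimate is the Lieb–Robinson bound [15], in the form of [16, Theorem 1]. Suppose that the terms are Hermitian and that $\sum_{Z_\alpha\ni x}\|h_\alpha\||Z_\alpha|e^{\operatorname{diam}Z_\alpha}\le S$ for every site $x$. Then, for real $t$, the commutator has norm at most $2|X|\|A\|\|B\|e^{-D}(e^{2S|t|}-1)$. Here we may take $S=er^2J$, so
$$\|[A(t),B]\|\le2|X|\,e^{6r^2J|t|-D}\|A\|\|B\|\qquad(t\in\mathbb R). \tag{3.3}$$

## 4. Conjugate networks and arithmetic conditions on frequencies

Let $K\subset\mathbb R$ be the field generated by the real and imaginary parts of the elements of $\mathcal A$. Let $u=(u_1,\dots,u_s)$ be a transcendence basis of $K$ over $\mathbb Q$, and put $\nu_0=[K:\mathbb Q(u)]$. For algebraic couplings $s=0$, and the polynomials in $u$ below are just integers.

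Call a number *integral* if it is a root of a monic polynomial over $\mathbb Z[u]$. Multiplying $\mathcal A$ by a suitable positive element of $\mathbb Z[u]$ makes all its elements integral. This is a fixed change of the unit of time, and we assume it has been made. All eigenvalues of all the networks are then integral.

An automorphism $\sigma$ of the field $\mathbb C$ acts entrywise on vectors and matrices, and we indicate this action by a superscript. It preserves tensor products, linear independence and basis states. The conjugate Hamiltonian is
$$H^\sigma=\sum_\alpha h_\alpha^\sigma=\sum_\lambda\sigma(\lambda)\Pi_\lambda^\sigma .$$
Its terms have the same supports as before, and their norms are at most
$$J_\sigma:=d^r\max\Big(1,\max_{a\in\mathcal A}|\sigma a|\Big)\le C(1+|\sigma u|)^{m_0}. \tag{4.1}$$
The inequality holds for a fixed integer $m_0\ge1$ because each $a$ satisfies a fixed monic equation over $\mathbb Z[u]$.

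Hence (3.1) and (3.2) apply to every $H^\sigma$. Call $\sigma$ *real* if $\sigma(K)\subset\mathbb R$. In that case the terms $h_\alpha^\sigma$ are Hermitian, and (3.3) applies as well.

We use two standard facts. Every embedding into $\mathbb C$ of a finitely generated subfield extends to an automorphism of $\mathbb C$. Also, a number fixed by all automorphisms that fix such a subfield belongs to that subfield.

Call $v\in\mathbb C^s$ *generic* if its coordinates are algebraically independent over $\mathbb Q$. Generic points have full measure in $\mathbb C^s$ and in $\mathbb R^s$. Let $\xi$ be integral and put $\nu=[K(\xi):\mathbb Q(u)]$. The characteristic polynomial $\Phi_\xi(z;u)$ of $\xi$ for this extension has coefficients in $\mathbb Z[u]$, since that ring is integrally closed. For generic $v$,
$$\Phi_\xi(z;v)=\prod_{\sigma u=v}(z-\sigma\xi), \tag{4.2}$$
where the product runs over the $\nu$ embeddings of $K(\xi)$ that send $u$ to $v$, each extended to $\mathbb C$.

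A primitive element of $K/\mathbb Q(u)$ is a simple real root of its minimal polynomial. A real root persists when $u$ is replaced by a nearby real point. Hence there is a closed cube $I\subset\mathbb R^s$ of side $\ell\le1$, depending only on $K$ and $u$, such that every generic $v\in I$ is the image of $u$ under a real embedding of $K$. For such $v$, at least $\nu/\nu_0$ factors in (4.2) come from real $\sigma$.

Every nonzero integer polynomial $P$ satisfies
$$\sup_I|P|\ge(\ell/4)^{\deg P}. \tag{4.3}$$
Indeed, Chebyshev's theorem says that a monic polynomial of degree $j$ has supremum at least $(\ell/4)^j$ on an interval of length $\ell$. Apply this to one variable at a time, passing each time to the leading coefficient.

**Lemma 1.** *Let $\xi\ne0$ be integral, and let $b\ge1$ satisfy $|\sigma\xi|\le bJ_\sigma^2$ for every $\sigma$.*

*(i) The polynomial $\Phi_\xi$ has degree at most $2m_0\nu$ in $u$, and its integer coefficients have modulus at most $(Cb)^\nu$. In particular, bounds on $b$ and $\nu$ confine $\xi$ to a finite set.*

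*(ii) There is $\eta>0$, depending on $b$ and the data but not on $\xi$ or $\nu$, such that $|\sigma\xi|\ge\eta$ for some real $\sigma$ with $\sigma u\in I$.*

*Proof.* By (4.1) and (4.2), each coefficient of $\Phi_\xi(z;v)$, as a polynomial in $z$, has modulus at most $(Cb)^\nu(1+|v|)^{2m_0\nu}$. This holds for generic $v$, and hence on all of $\mathbb C^s$. Cauchy's estimates give (i).

For (ii), let $P=\Phi_\xi(0;u)$, which is nonzero. Suppose $|\sigma\xi|<\eta\le1$ for all real $\sigma$ with $\sigma u\in I$. Then (4.2) and (4.3) give
$$(\ell/4)^{2m_0\nu}\le\sup_I|P|\le\eta^{\nu/\nu_0}(Cb)^\nu .$$
Taking $\nu$-th roots bounds $\eta$ from below, independently of $\nu$. ∎

The next lemma is needed only in Section 7, and it is trivial when $s=0$. Write $\|P\|$ for the largest modulus of a coefficient of $P$.

**Lemma 2.** *For each $\Delta\ge1$ there is a finite nonempty set $\mathcal V\subset I$ of generic points with two properties. A polynomial of degree at most $\Delta$ is determined by its values on $\mathcal V$. Moreover, with constants depending on $\Delta$,*
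$$|P(v)|\ge c\|P\|^{-C}$$
*for all $v\in\mathcal V$ and all nonzero integer polynomials $P$ of degree at most $\Delta$.*

*Proof.* The Brudnyi–Ganzburg inequality [17] states that $\sup_I|P|\le(4s|I|/|S|)^\Delta\sup_S|P|$ for $S\subset I$ of positive measure. With (4.3), it shows that $\{v\in I:|P(v)|\le\eta\}$ has measure at most $C\eta^{1/\Delta}$.

Let $N$ be the number of monomials of degree at most $\Delta$, and take $\eta=\|P\|^{-\Delta(N+1)}$. The resulting measures are summable over $P$. By the Borel–Cantelli lemma, almost every generic $v\in I$ satisfies the stated lower bound. This set of points is dense, so it contains $N$ points with linearly independent evaluation functionals. ∎

## 5. Revivals of product states

We begin with the condition
$$U(T)\psi\propto\chi,\qquad T>0, \tag{5.1}$$
where $\psi$ is a basis state. The state $\psi$ may be far from equilibrium throughout the network, and $\chi$ may be entangled.

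**Theorem 1.** *There are a finite set $\mathcal W\subset(0,\infty)$ and a time $T_0$, depending only on $(d,r,\mathcal A)$, such that the following hold in every network.*

*(i) If a basis state $\psi$ is not an eigenvector and $U(T)\psi\propto\psi$ for some $T>0$, then its least period is $2\pi/\omega$ with $\omega\in\mathcal W$.*

*(ii) Let $U(T)\psi_j\propto\chi_j$ for a family of basis states $\psi_j$. Assume either that*

- *(a) the elements of $\mathcal A$ and the entries of the $\chi_j$ are algebraic, or that*
- *(b) $H$ and the $\chi_j$ are real.*

*Then there is $t\in[0,T_0]$ with $U(t)\psi_j\propto\chi_j$ for all $j$.*

*Proof.* (i) The differences within $\Lambda(\psi)$ generate a group $\omega\mathbb Z$ with $\omega>0$, and the least period is $2\pi/\omega$. The number $\omega$ is an integer combination of eigenvalues, so it is integral. An automorphism fixing $K(i)$ fixes $H$ and $\psi$. It therefore permutes $\Lambda(\psi)$ and sends $\omega$ to $\pm\omega$. Hence $\omega^2\in K(i)$.

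Since $\psi$ is not an eigenvector, there is a basis state $\psi'\neq\psi$ with $a=\langle\psi'|H|\psi\rangle\ne0$. The two states differ on a set $X$ of at most $r$ sites. The number $a$ is a sum of at most $r$ elements of $\mathcal A$, so it has finitely many possible values.

Let $A=|\psi_X\rangle\langle\psi'_X|$, acting on $X$. Fix any $\sigma$, evolve $A$ with $H^\sigma$, and put $f(t)=\langle\psi|A(t)|\psi\rangle$. Since $A\psi=0$,
$$f(0)=0,\qquad f'(0)=i\,\sigma a .$$
The vector $\psi=\psi^\sigma$ is a sum of eigenvectors of $H^\sigma$ whose eigenvalues are congruent modulo $\sigma\omega$. For $\tau=2\pi/\sigma\omega$ we thus have $e^{i\tau H^\sigma}\psi\propto\psi$, and so $f(\tau)=0$.

Put $q=4r^2J_\sigma|\tau|$. Either $q>1/2$, or (3.1) gives
$$|\tau|\,|\sigma a|\le2^r\sum_{j\ge2}q^j\le2^{r+1}q^2 .$$
As $|\sigma a|\le rJ_\sigma$, both alternatives imply
$$|\sigma(a\omega)|=2\pi|\sigma a|/|\tau|\le CJ_\sigma^2 .$$
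The number $a\omega$ is integral and has degree at most 4 over $K$. By Lemma 1(i) it belongs to a finite set, and therefore so does $\omega$.

(ii) We first show that all differences within the sets $\Lambda(\psi_j)$ are commensurable.

In case (b), complex conjugation gives $U(-T)\psi_j\propto\chi_j$, so $U(2T)\psi_j\propto\psi_j$. All the differences lie in $(\pi/T)\mathbb Z$.

In case (a), write $e^{-iT\lambda}\Pi_\lambda\psi_j=c_j\Pi_\lambda\chi_j$. The vectors $\Pi_\lambda\psi_j$ and $\Pi_\lambda\chi_j$ are algebraic, so $e^{-iT\delta}$ is algebraic for every difference $\delta$ within $\Lambda(\psi_j)$. The Gelfond–Schneider theorem [18] says that the ratio of two nonzero logarithms of algebraic numbers is rational or transcendental. For two nonzero differences $\delta,\delta'$, the ratio of $-iT\delta$ to $-iT\delta'$ is algebraic, and it is therefore rational.

Thus each $\psi_j$ that is not an eigenvector is periodic, and the frequencies form a commensurable subset of $\mathcal W$. Each such subset has a least common period. Let $T_0$ be the largest of these finitely many periods, and reduce $T$ modulo the relevant one. If all the $\psi_j$ are eigenvectors, take $t=0$. ∎

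The bounded time limits what can be produced, even when the original $T$ is arbitrarily large.

**Corollary.** *Assume (a) or (b), and let the final states be normalized. Let $A,B$ be operators of norm at most 1 on sites $x,y$ at distance $D$. Then*
$$|\langle AB\rangle_{\chi_j}-\langle A\rangle_{\chi_j}\langle B\rangle_{\chi_j}|\le Ce^{-D/2}. \tag{5.2}$$
*If $\psi_1$ and $\psi_2$ differ only at $x$, then*
$$|\langle B\rangle_{\chi_1}-\langle B\rangle_{\chi_2}|\le Ce^{-D}. \tag{5.3}$$

*Proof.* Take $t\le T_0$ from Theorem 1 and argue as in [19]. Average $A(-t)$ over conjugation by the unitaries acting on the sites at distance at least $D/2$ from $x$. By (3.3), this changes it by at most $Ce^{-D/2}$. Do the same for $B(-t)$ around $y$. The averaged operators have disjoint supports, so they are uncorrelated in $\psi_j$. This proves (5.2).

For (5.3), write $\psi_2=G\psi_1$ with $G$ a unitary at $x$. Then $\chi_2\propto G(t)\chi_1$, and the left side is at most $\|[G(t),B]\|$. Apply (3.3). ∎

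Under either hypothesis, (5.2) shows that Bell pairs and GHZ states can be generated exactly only over a bounded distance. A revival at any number of sites, with amplitudes $c_x$, obeys $|c_xc_y|\le Ce^{-\operatorname{dist}(x,y)/2}$. In particular, the W state cannot be generated when the diameter exceeds $2\log n+C$, which excludes all large boxes of any fixed dimension. By (5.3), exact evolution from basis states to basis states cannot carry even one classical bit beyond a bounded distance.

## 6. Perfect state transfer through an arbitrary medium

Let $X$ and $Y$ be disjoint sets of sites at distance $D$. Choose any orthonormal pair $|0\rangle,|1\rangle$ in the Hilbert space of $X$ and any such pair for $Y$. Let $\mu$ be any state vector of the remaining sites. All these choices may depend on the network. Put
$$\psi_{jk}=|j\rangle_X\otimes|k\rangle_Y\otimes\mu .$$
PST at time $T>0$ means that
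$$U(T)\psi_{00}\propto\psi_{00},\qquad U(T)\psi_{10}\propto\psi_{01}. \tag{6.1}$$
The two phases need not be related. In the usual protocol, $\psi_{00}$ is the state with all spins down.

Call the transfer *recurrent* if $U(LT)\psi_{10}\propto\psi_{10}$ for some integer $L\ge1$. No bound on $L$ is imposed. Recurrence is automatic, with $L=2$, in the following situations.

1. *Time reversal.* If $H$ and the vectors are real, complex conjugation of (6.1) gives $U(T)\psi_{01}\propto\psi_{10}$.
2. *Mirror symmetry.* The same relation follows if a unitary commuting with $H$ exchanges $\psi_{10}$ and $\psi_{01}$ up to phases.
3. *State-independent exchange.* Suppose $U(T)=\big((G_X\otimes G_Y)\,\mathrm{SWAP}\big)\otimes W$, with $W$ acting on the medium. Take for $\mu$ an eigenvector of $W$, take for $|j\rangle_X$ eigenvectors of $G_XG_Y$, and put $|j\rangle_Y=G_Y|j\rangle_X$. Then $U(T)\psi_{jk}\propto\psi_{kj}$.

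**Theorem 2.** *For every $\kappa\ge1$ there is $D_0=D_0(d,r,\mathcal A,\kappa)$ such that no network has recurrent PST between sets at distance $D>D_0$ with $|X|,|Y|\le\kappa D$.*

In a nearest-neighbour chain, for example, the two parties may each control 49% of the sites.

Since $\mu$ is arbitrary, the argument of Section 5 no longer bounds the degree of the frequency, and we shall rely on Lemma 1(ii) instead. Conjugation also destroys orthonormality and unitarity. The following lemma needs neither.

**Lemma 3.** *Define $\psi_{jk}$ as above from linearly independent pairs and a nonzero vector $\mu$. Let $W$ be an invertible operator with $W\psi_{00}\propto\psi_{00}$ and $W\psi_{10}\propto\psi_{01}$. Then there are operators $A,B'$ on $X$ and $B,A'$ on $Y$, all of norm 1, such that*
$$\|[WAW^{-1},B]\|\;\|[W^{-1}A'W,B']\|\ge1 .$$

*Proof.* Rescale $W$ so that it fixes $\psi_{00}$. Normalize $\mu$ and apply Gram–Schmidt to each pair, starting with $|0\rangle$. For the new vectors there is $\beta\neq0$ with
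$$W\psi_{10}\in\beta\psi_{01}+\mathbb C\psi_{00},\qquad W^{-1}\psi_{01}\in\beta^{-1}\psi_{10}+\mathbb C\psi_{00}.$$
Take $A=|1\rangle\langle0|_X$ and $B=|1\rangle\langle1|_Y$. Then $[B,WAW^{-1}]\psi_{00}=\beta\psi_{01}$, so the first norm is at least $|\beta|$. Exchanging $X$ and $Y$ makes the second norm at least $1/|\beta|$. ∎

*Proof of Theorem 2.* The differences within $\Lambda(\psi_{00})$ and within $\Lambda(\psi_{10})$ lie in $(2\pi/LT)\mathbb Z$. They are not all zero, since $\psi_{10}$ is not an eigenvector. They therefore generate a group $\omega\mathbb Z$ with $\omega>0$ integral, and $\gamma=e^{-iT\omega}$ is a root of unity.

Write
$$\psi_{00}=\sum_jf_j,\quad \psi_{10}=\sum_jg_j,\qquad Hf_j=(\theta_0+j\omega)f_j,\quad Hg_j=(\theta_1+j\omega)g_j .$$
Condition (6.1) becomes the pair of algebraic relations
$$\sum_j\gamma^jf_j\propto\psi_{00},\qquad\sum_j\gamma^jg_j\propto\psi_{01}. \tag{6.2}$$

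Apply any automorphism $\sigma$. Since $\sigma\gamma$ is a root of unity, it equals $e^{-i\phi}$ for some real $\phi$ with $|\phi|\le\pi$. Put
$$\tau=\phi/\sigma\omega,\qquad W=e^{-i\tau H^\sigma}.$$
The operator $W$ multiplies $f_j^\sigma$ by $e^{-i\tau\sigma\theta_0}(\sigma\gamma)^j$ and $g_j^\sigma$ by $e^{-i\tau\sigma\theta_1}(\sigma\gamma)^j$. The conjugate of (6.2) thus says that Lemma 3 applies to $W$ and the vectors $\psi_{jk}^\sigma$. One of its two commutators has norm at least 1.

If $4r^2J_\sigma|\tau|\le2^{-\kappa-3}$, then (3.2) bounds both norms by $2^{2-3D}<1$, which is impossible. Since $|\sigma\omega|\le\pi/|\tau|$, it follows that
$$|\sigma\omega|\le C_1J_\sigma\qquad\text{for every }\sigma. \tag{6.3}$$

If $\sigma$ is real, then $H^\sigma$ is Hermitian, so $\sigma\omega$ and $\tau$ are real. Now (3.3) gives $6r^2J_\sigma|\tau|\ge D-\log(2\kappa D)$. Together with (6.3), which covers small $D$, this yields
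$$|\sigma\omega|\le C_2J_\sigma/D\qquad\text{for every real }\sigma. \tag{6.4}$$
The constants $C_1,C_2$ depend only on $d,r,\kappa$.

By (6.3) and Lemma 1(ii), some real $\sigma$ with $\sigma u\in I$ satisfies $|\sigma\omega|\ge\eta$. For this $\sigma$, (4.1) gives $J_\sigma\le C$. Then (6.4) bounds $D$. ∎

In particular, a fixed finite-range interaction never generates the mirror inversion of a long chain, at any time. It never generates the cyclic shift of a long ring either, since a power of the shift would give recurrent PST halfway around.

The same proof measures how much engineering a given distance requires.

**Theorem 3.** *Suppose $\mathcal A$ consists of algebraic integers whose conjugates all have modulus at most $M$, where $M\ge1$. Let $\rho$ be the proportion of embeddings of $K$ that are real. Then recurrent PST with $|X|,|Y|\le\kappa D$ requires*
$$D\le(CM)^{1/\rho},$$
*where $C$ depends only on $d,r,\kappa$. If $K$ is totally real, then $D\le CM$, whatever the degree of $K$.*

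*Proof.* Here $J_\sigma\le d^rM$. The norm of $\omega$ from $K(\omega)$ to $\mathbb Q$ is a nonzero integer. If this extension has degree $\nu$, then (6.3) and (6.4) give $1\le(CM)^\nu D^{-\rho\nu}$. ∎

Rational couplings of modulus at most 1 thus need a common denominator of order at least $D$. The bound $D\le CM$ has the optimal order. Indeed, the Krawtchouk chain [2, 3] transfers over distance $N$ with the couplings $\sqrt{j(N+1-j)}$, which are totally real algebraic integers with $M\le(N+1)/2$. By this measure, interactions, encodings and entangled media improve on it by at most a constant factor.

## 7. Fractional revival and multi-lattice spectra

The amplitudes of a fractional revival can be transcendental even when the couplings are algebraic, and the motion need not be periodic. A further argument is therefore needed.

Suppose the vacuum $\Omega=|0\cdots0\rangle$ is an eigenvector of $H$. The number of excitations need not be conserved. Let $x_1,\dots,x_k$ be distinct sites, let $\varphi_j$ be the basis state with $|1\rangle$ at $x_j$ and $|0\rangle$ elsewhere, and let $E$ be the span of the $\varphi_j$. Following [20], there is FR within these sites at time $T>0$ if
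$$U(T)E=E. \tag{7.1}$$

This includes the two-site condition of [5], namely $U(T)\varphi_1=\alpha\varphi_1+\beta\varphi_2$ with $\beta\neq0$, whenever $H$ is real or has a symmetry exchanging $\varphi_1$ and $\varphi_2$. The symmetric case is immediate. In the real case, complex conjugation gives $\varphi_1=\bar\alpha U(T)\varphi_1+\bar\beta U(T)\varphi_2$, so $U(T)\varphi_2\in E$.

**Theorem 4.** *There is $C=C(d,r,\mathcal A,k)$ such that (7.1) implies*
$$\langle\varphi_i|U(T)|\varphi_j\rangle=0\qquad\text{whenever }\operatorname{dist}(x_i,x_j)>C\log n .$$

In particular, such a revival can connect the ends of a chain, or opposite corners of a box, for only finitely many sizes.

*Proof.* Constants may now depend on $k$. Suppose the amplitude is nonzero for two sites at distance $D$, which is then finite. Put $m=\lfloor D/k\rfloor$. We may assume $m\ge k^2$, and we must show that $m\le C\log n$.

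**Step 1: a block structure.** Join two of the $k$ sites when their distance is less than $m$. The component of $x_i$ does not contain $x_j$. This component and its complement are at distance at least $m$, and they split $E$ into two blocks. By assumption, $U(T)|_E$ is not block diagonal.

Subtract from $H$ the vacuum energy, which is an integral element of $K$. Then $H^\sigma\Omega=0$ and $\|H^\sigma\|\le2rnJ_\sigma$ for all $\sigma$. With $A_j=|1\rangle\langle0|$ at $x_j$, we have
$$(H^\sigma)^l\varphi_j=\operatorname{ad}_{H^\sigma}^l(A_j)\,\Omega .$$
Let $S_l$ be the compression of $H^l$ to $E$. By Section 3, $S_l$ is block diagonal for $l<m$, and
$$\frac{\|(H^\sigma)^l|_E\|}{l!}\le2k(4r^2J_\sigma)^l . \tag{7.2}$$

**Step 2: the spectrum.** Let $\Lambda=\bigcup_j\Lambda(\varphi_j)$. By interpolation, $U(T)|_E$ is a linear combination of the $S_l$ with $l<|\Lambda|$. Hence $|\Lambda|>m\ge k^2$.

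Partition $\Lambda$ into classes $\Lambda_a$ according to the value of $e^{-iT\lambda}$. These values are eigenvalues of $U(T)|_E$, so there are at most $k$ classes. The differences within classes generate a group $\omega\mathbb Z\subset(2\pi/T)\mathbb Z$, with $\omega>0$ integral. Choosing $\theta_a\in\Lambda_a$, we have
$$\Lambda_a=\Lambda\cap(\theta_a+\omega\mathbb Z).$$
For $k=2$ this is the bi-lattice of [5].

The projection $\sum_{\lambda\in\Lambda_a}\Pi_\lambda$ acts on $E$ as a polynomial in $U(T)$, so it preserves $E$. Let $Q_a\neq0$ be its restriction. Since the projection is self-adjoint and commutes with $H$, each $Q_a$ commutes with every $S_l$. At least one $Q_a$ is not block diagonal.

We claim that
$$[K(i,\Lambda):K(i)]\le2\,k!. \tag{7.3}$$
An automorphism $\sigma$ fixing $K(i)$ permutes $\Lambda$, so the extension is Galois. Since $|\Lambda|>k^2$, two distinct elements share a class both in the partition $(\Lambda_a)$ and in the partition $(\sigma\Lambda_a)$. Their difference is a nonzero integer multiple of both $\omega$ and $\sigma\omega$. Thus $\sigma\omega/\omega$ is rational, and it equals $\pm1$ because $\sigma$ has finite order on the extension.

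It follows that $\sigma$ permutes the classes. If it fixes $\omega$ and preserves every class, it acts on each of these finite sets by a translation, and hence trivially. This proves (7.3).

Take $\mathcal V$ from Lemma 2 with $\Delta=8m_0\nu_0k!$. By (7.3), this bounds the degree in Lemma 1(i) for the numbers $\xi\in K(i,\Lambda)$ used below.

**Step 3: a conjugate with a short revival time.** For any $\sigma$, put $\tau=2\pi/\sigma\omega$. We claim that some $\sigma$ with $\sigma u\in\mathcal V$ satisfies one of the following:

- (A) $4r^2J_\sigma|\tau|\le1/(16k)$;
- (B) $\sigma$ is real and $|\tau|\le C$.

A nonzero multiple of $\omega$ is a difference of eigenvalues, so $|\sigma\omega|\le4rnJ_\sigma$ for all $\sigma$. By Lemma 1(i), $\Phi_\omega$ has degree at most $\Delta$ in $u$.

If (A) never holds, then $|\sigma\omega|\le C$ whenever $\sigma u\in\mathcal V$. By (4.2), the coefficients of $\Phi_\omega(z;v)$ are bounded for $v\in\mathcal V$. These values determine the integer polynomial $\Phi_\omega$ linearly, so it belongs to a finite set independent of $n$. Now take a real $\sigma$ with $\sigma u=v\in\mathcal V$. Then $\sigma\omega$ is a nonzero root of one of finitely many polynomials $\Phi_\omega(z;v)$, which gives (B).

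Fix such a $\sigma$ from now on. In both cases $J_\sigma\le C$ and $c\le|\sigma\omega|\le Cn$.

**Step 4: two revival phases nearly coincide.** Let $F(t)$ be the compression of $e^{-itH^\sigma}$ to $E$. Then
$$F(t)=\sum_l\frac{(-it)^l}{l!}S_l^\sigma,\qquad F(\tau)=\sum_az_aQ_a^\sigma,\qquad z_a=e^{-i\tau\sigma\theta_a}.$$
We show that $|z_a|\ge3/4$, and that some linear combination $R$ of $S_0^\sigma,\dots,S_{m-1}^\sigma$ satisfies
$$\|F(\tau)-R\|\le\varepsilon:=Ce^{-cm}. \tag{7.4}$$

In case (A), let $R$ be the Taylor polynomial of degree $m-1$, evaluated at $\tau$. Estimate (7.2) gives (7.4). It also gives $\|F(\tau)-1\|\le1/4$, and hence $|z_a|\ge3/4$.

In case (B), $\tau$ is real and $|z_a|=1$. Real-time evolution is unitary, so (7.2) gives $\|F(t)\|\le4k$ on the whole strip $|\operatorname{Im}t|<t_0:=1/(8r^2J_\sigma)$. The map $w=\tanh(\pi t/4t_0)$ sends this strip conformally onto the unit disc, with $w(0)=0$. Therefore $F=\sum_lF_lw^l$, where $\|F_l\|\le4k$ and $F_l$ is a linear combination of $S_0^\sigma,\dots,S_l^\sigma$. Since $|w(\tau)|\le1-c$, the choice $R=\sum_{l<m}F_lw(\tau)^l$ gives (7.4).

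The matrix $R$ is block diagonal and commutes with every $Q_a^\sigma$. By (7.4), its eigenvalues on the range of $Q_a^\sigma$ lie within $\varepsilon$ of $z_a$. If these discs were pairwise disjoint, each $Q_a^\sigma$ would be a polynomial in $R$. Every $Q_a$ would then be block diagonal, contrary to Step 2. Hence
$$|z_a-z_b|\le2\varepsilon\qquad\text{for some }a\ne b. \tag{7.5}$$

**Step 5: an arithmetic lower bound.** We may assume $\varepsilon\le1/6$, since otherwise $m\le C$. By (7.5), $|z_a/z_b-1|\le3\varepsilon$. Taking a logarithm gives an integer $p$ with
$$\left|\frac{\sigma(\theta_a-\theta_b)}{\sigma\omega}-p\right|\le\varepsilon,\qquad |p|\le Cn .$$
Put $\delta=\theta_a-\theta_b-p\,\omega$. It is integral, and it is nonzero because the classes are distinct. It satisfies $|\sigma\delta|\le Cn\varepsilon$, and $|\sigma'\delta|\le Cn^2J_{\sigma'}$ for every automorphism $\sigma'$.

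By (7.3) and Lemma 1(i), $P=\Phi_\delta(0;u)$ is a nonzero integer polynomial of degree at most $\Delta$ with $\|P\|\le n^C$. At $v=\sigma u\in\mathcal V$, Lemma 2 and (4.2) give
$$n^{-C}\le|P(v)|\le n^{C}|\sigma\delta|\le n^{C'}e^{-cm}.$$
Therefore $m\le C\log n$. ∎

## 8. Conclusion

The analytic chains of [3, 5] use more and more values of the couplings as they grow, and we have seen that this cannot be avoided. With finitely many values, exact revivals of basis states occur in bounded time, recurrent PST has bounded range, and FR within $k$ sites has at most logarithmic range. None of these statements depends on integrability, on the lattice, or on the conservation of excitations.

Exactness is essential. The uniform $XX$ chain with $n$ sites transfers with fidelity arbitrarily close to 1 when $n+1$ is prime [21].

Some condition on the medium is also essential. In the same chain, continuity gives a time $T$ at which the end-to-end probability is exactly $1/2$. Prepare the one-excitation state that evolves to the last site at time $T$. A phase flip on the first site turns it into an orthogonal state, which leaves the last site empty at that time. This sends one bit without error. Two such chains, together with an idle chain holding a Bell pair at its ends, teleport a qubit exactly. The medium here starts entangled and is not restored, so our theorems do not apply to it.

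Several questions remain open.

- Without time-reversal or mirror symmetry, PST need not be recurrent [22]. We have excluded such one-way transfer only for algebraic couplings and basis states.
- We have not treated protocols that start from a non-stationary product state and leave the medium in an unspecified state.
- We do not know whether the factor $\log n$ in Theorem 4 can be removed.
- A translation-invariant interaction could be retuned for each length. Theorem 3 forces the arithmetic complexity of algebraic couplings to grow in such a family, but it does not decide whether one exists.
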